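\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fq}{\F_q}
\newcommand{\fqr}{\F_{q^r}}
\newcommand{\fd}{\mathcal{F}_d}
\newcommand{\A}{\mathcal{A}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\afd}[1]{\left\langle #1\right\rangle_{f\in\fd}}

\begin{document}

\title{A Short Proof of Entin's Estimate for the Zeroes of Artin-Schreier L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Entin's estimate for the mean traces of Frobenius in the Artin-Schreier family, in the full range and with an explicit constant. The high traces are bounded by a positivity argument which compares an L-function with its logarithm.
\end{abstract}

\section{Introduction and statement of main results}\label{intro}

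Fix a finite field $\fq$ of characteristic $p$, a nontrivial additive character $\psi$ of $\F_p$ and an integer $d\ge 1$ not divisible by $p$. The Artin-Schreier (A-S) family consists of the curves $y^p-y=f(x)$ with $f$ in
$$\fd=\Big\{\sum_{1\le k\le d,\ p\nmid k}a_kx^k\ :\ a_k\in\fq,\ a_d\neq 0\Big\}.$$
To any $f\in\fq[x]$ we attach the exponential sums and the power series
\begin{equation}\label{defl}
S_r(f)=\sum_{\alpha\in\fqr}\psi\big(\tr_{q^r/p}f(\alpha)\big),\qquad
L_f(z)=\exp\Big(\sum_{r=1}^\infty S_r(f)\frac{z^r}{r}\Big).
\end{equation}
For $f\in\fd$ the series $L_f$ is the factor corresponding to $\psi$ in the L-function of the curve. It is a polynomial, and its normalised zeroes $\rho_j$ are defined by
\begin{equation}\label{zeroes}
L_f(z)=\prod_{j=1}^{d-1}\big(1-q^{1/2}\rho_jz\big).
\end{equation}
We are concerned with the traces of Frobenius and their means,
$$T_f^r=\sum_{j=1}^{d-1}\rho_j^r,\qquad M_d^r=\afd{T_f^r}=\frac{1}{\#\fd}\sum_{f\in\fd}T_f^r.$$
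Put $e_{p,r}=1$ if $p\mid r$ and $e_{p,r}=0$ otherwise. The estimate (\ref{main}) below is the main result of Entin's paper \cite[Theorem 1]{entin}.

\begin{thm}\label{thm1} For every $r\ge 1$,
\begin{equation}\label{main}
M_d^r=-e_{p,r}q^{r/p-r/2}+O\big(rq^{r/2-(1-1/p)d}+q^{-r/2}\big),
\end{equation}
and the implied constant may be taken to be $3$. More precisely:
\begin{itemize}
\item[(i)] If $r<d$, then $M_d^r=-q^{r/p-r/2}$ when $p\mid r$ and $M_d^r=-q^{-r/2}$ when $p\nmid r$.
\item[(ii)] If $r\ge d$, then $|M_d^r|\le rq^{r/2}/\#\fd$.
\end{itemize}
\end{thm}

Part (i) is a direct application of orthogonality. The substance of the theorem is part (ii), and this is where our proof is new. Sum the coefficient of $z^r$ in $L_f$ over an additive group of polynomials $f$. On expanding the exponential in (\ref{defl}) we get $\sum_fS_r(f)/r$ plus nonnegative terms. On the other hand, if $r\ge d$ then only $f=0$ contributes, since all the other $L_f$ are polynomials of degree less than $r$. Hence $0\le\sum_fS_r(f)\le rq^r$. As $\fd$ is the difference of two such groups, (ii) follows.

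Entin deduced from his estimate the following result on the zeroes in short intervals \cite[Theorem 2]{entin}. We include the deduction for completeness.

\begin{thm}\label{thm2} Let $p>2$, and let $V$ be a Schwartz function on $\R$ for which $\hat V(s)=\frac{1}{2\pi}\int_\R V(t)e^{-ist}dt$ has support in $(-2+2/p,\,2-2/p)$. For $f\in\fd$ and $\theta\in\R$ write $\rho_j=e^{i\theta_j}$ and
$$Z_f=\sum_{j=1}^{d-1}\sum_{n\in\Z}V\big(d(\theta_j-\theta+2\pi n)\big).$$
Then, uniformly in $q$ and $\theta$,
$$\afd{Z_f}=\frac{1}{2\pi}\int_\R V(t)\,dt+O_V(1/d).$$
\end{thm}

Section \ref{related} compares our argument with the earlier ones. Section \ref{back} recalls the classical facts behind the definition (\ref{zeroes}), and section \ref{proofs} contains the proofs of both theorems.

\section{Related work}\label{related}

\subsection{The earlier proofs}

Theorem \ref{thm1} is an analogue of Rudnick's result for hyperelliptic curves \cite{rud}. The two complete proofs of it that we know are both in \cite{entin}.

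The first \cite[\S 5.1]{entin} evaluates the mean of $\psi(\tr_{q^r/p}f(\alpha))$ for each $\alpha$. An induction with Newton's identities turns the nonvanishing of this mean into conditions on the coefficients of the minimal polynomial of $\alpha$. After sorting the $\alpha$ by degree, one obtains a formula for $M_d^r$ in terms of irreducible polynomials with prescribed coefficients, whose number is then bounded.

The second \cite[\S 7]{entin} identifies $\fd$ with the set of primitive Dirichlet characters of order $p$ modulo $x^{d+1}$. It determines the residues annihilated by these characters and arrives at the same formula. The later work of Entin and Pirani on the 2-level density \cite{ep} and of Florea, Jones and Lal\'in on moments \cite{fjl} builds on this identification.

Both proofs describe explicitly the terms which survive the averaging, and then count them. For $r\ge d$ we do neither. The whole range is covered by Lemma \ref{pos}, whose only arithmetic input is that the $L_f$ are polynomials of the expected degree. Every proof needs that fact in order to define $T_f^r$. We do not recover Entin's intermediate formula, which the theorem does not require.

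Part (i) is \cite[Corollary 5.3]{entin}; see also \cite[\S 6]{bdfls}. Our proof of it is a shortened form of Entin's. It sums over a single coefficient of $f$, so no auxiliary family is needed.

\subsection{Positivity}

It is an old observation that summing $\log L$ over a group of characters gives a series with nonnegative coefficients; it is used in the proof of Dirichlet's theorem \cite[Ch.~4]{dav}. We apply it to all the powers of $\log L$. In the language of Euler products, our inequality amounts to bounding a sum over primes by a sum over all monic polynomials. This trivial bound is also the last step in \cite{entin}, and its analogue over the integers is used by Hughes and Rudnick \cite{hr}. The gain comes from applying it at the outset, because the larger sum is then a sum of coefficients of L-functions, and all but one of these vanish. We have not found this proof of Theorem \ref{thm1} in the literature.

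\section{Background on Artin-Schreier L-functions}\label{back}

We write $\tr_{s/t}$ for the trace from $\F_s$ to $\F_t$, and $c_r(f)$ for the coefficient of $z^r$ in $L_f(z)$. Since $S_r(0)=q^r$, we have $L_0(z)=(1-qz)^{-1}$ and $c_r(0)=q^r$.

The following classical fact underlies (\ref{zeroes}); see \cite[\S 5.4]{ln}. We reproduce the standard proof so that Theorem \ref{thm1} depends on no outside result.

\begin{lem}\label{poly} If $f\in\fq[x]$ has degree $m\ge 1$ and $p\nmid m$, then $c_r(f)=0$ for all $r\ge m$.
\end{lem}

\begin{proof} For monic $g=\prod_i(x-\beta_i)\in\fq[x]$ put $\lambda(g)=\psi\big(\tr_{q/p}\sum_if(\beta_i)\big)$. This function is completely multiplicative. Grouping the $\alpha\in\fqr$ by their minimal polynomials $P$ gives $S_r(f)=\sum_{\deg P\mid r}(\deg P)\lambda(P)^{r/\deg P}$, whence
$$L_f(z)=\prod_P\big(1-\lambda(P)z^{\deg P}\big)^{-1}=\sum_{g\text{ monic}}\lambda(g)z^{\deg g}.$$
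Fix $r\ge m$, let $g=x^r+b_1x^{r-1}+\dots+b_r$, and let $a$ be the leading coefficient of $f$. By Newton's identities, $\sum_if(\beta_i)$ equals $-mab_m$ plus a function of $b_1,\dots,b_{m-1}$. Since $ma\neq 0$, the sum of $\lambda(g)$ over $b_m\in\fq$ is zero.
\end{proof}

Taking logarithms in (\ref{defl}) and (\ref{zeroes}) gives
\begin{equation}\label{explicit}
T_f^r=-q^{-r/2}S_r(f)\qquad(f\in\fd,\ r\ge 1).
\end{equation}
Weil's theorem \cite{weil} states that $|\rho_j|=1$ for all $j$. We need it only for Theorem \ref{thm2}.

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{thm1}}

For $m\ge 0$ let $\A_m$ be the $\fq$-span of the monomials $x^k$ with $1\le k\le m$ and $p\nmid k$. Thus $\fd=\A_d\setminus\A_{d-1}$.

\begin{lem}\label{pos} If $G$ is an additive subgroup of $\A_d$ and $r\ge d$, then
$$0\le\sum_{f\in G}S_r(f)\le rq^r.$$
\end{lem}

\begin{proof} As a function of $f$, each $S_n(f)$ is a sum of characters of $G$, and hence so is each product $S_{r_1}(f)\cdots S_{r_k}(f)$. A character sums over $G$ to $0$ or $\#G$, so every such product has a nonnegative sum over $G$. Expanding the exponential in (\ref{defl}) gives
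\begin{equation}\label{expand}
c_r(f)=\frac{S_r(f)}{r}+\sum_{k=2}^r\frac{1}{k!}\sum_{\substack{r_1+\dots+r_k=r\\ r_i\ge 1}}\frac{S_{r_1}(f)\cdots S_{r_k}(f)}{r_1\cdots r_k}.
\end{equation}
Every nonzero $f\in G$ has degree prime to $p$ and at most $r$, so $c_r(f)=0$ by Lemma \ref{poly}. Summing (\ref{expand}) over $G$ therefore yields
\[0\le\frac1r\sum_{f\in G}S_r(f)\le\sum_{f\in G}c_r(f)=c_r(0)=q^r.\qedhere\]
\end{proof}

\noindent\emph{Proof of (ii).} The sums of $S_r(f)$ over $\A_d$ and over $\A_{d-1}$ both lie in $[0,rq^r]$. Their difference, which is the sum over $\fd$, thus has absolute value at most $rq^r$. Now apply (\ref{explicit}).

\medskip
\noindent\emph{Proof of (i).} Let $r<d$, $\alpha\in\fqr$ and $t=\tr_{q^r/q}$. For $f=\sum a_kx^k\in\fd$ we have
\begin{equation}\label{term}
\psi\big(\tr_{q^r/p}f(\alpha)\big)=\prod_k\psi\big(\tr_{q/p}(a_k\,t(\alpha^k))\big).
\end{equation}
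If $\alpha=0$, or if $p\mid r$ and $\alpha\in\F_{q^{r/p}}$, then $t(\alpha^k)=0$ for all $k\ge 1$ and (\ref{term}) equals $1$ for every $f$. There are $q^{r/p}$ such $\alpha$ when $p\mid r$, and one when $p\nmid r$.

For any other $\alpha$ the degree $[\fqr:\fq(\alpha)]$ is prime to $p$, so $t$ does not vanish identically on $\fq(\alpha)$. As $\alpha\neq 0$, this field is spanned over $\fq$ by $\alpha,\dots,\alpha^r$. Hence $t(\alpha^k)\neq 0$ for some $1\le k\le r<d$. The least such $k$ is prime to $p$, because $t(\alpha^{pj})=t(\alpha^j)^p$. So $a_k$ ranges over all of $\fq$, independently of the other coefficients, and (\ref{term}) has mean zero. Summing over $\alpha$ and using (\ref{explicit}) gives (i).

\medskip
\noindent\emph{Proof of (\ref{main}).} For $r<d$ this is contained in (i). For $r\ge d$ we use (ii) together with
$$\#\fd=(1-1/q)\,q^{d-\lfloor d/p\rfloor}\ge\tfrac12q^{(1-1/p)d},\qquad q^{r/p-r/2}\le q^{r/2-(1-1/p)d}.$$
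These give $|M_d^r+e_{p,r}q^{r/p-r/2}|\le(2r+1)q^{r/2-(1-1/p)d}$, and the theorem is proved.\qed

\medskip
\noindent{\bf Remark.} Keeping a different term of (\ref{expand}) bounds products of traces in the same way. If $r_1,\dots,r_k\ge 1$ have sum $r\ge d$, then
$$\Big|\afd{T_f^{r_1}\cdots T_f^{r_k}}\Big|\le k!\,r_1\cdots r_k\,\frac{q^{r/2}}{\#\fd}.$$

\subsection{Proof of Theorem \ref{thm2}}

We follow \cite[\S 5.2]{entin}. The definitions of $T_f^r$ and $M_d^r$ make sense for all $r\in\Z$, with $M_d^0=d-1$ and, by Weil's theorem, $M_d^{-r}=\overline{M_d^r}$. Poisson summation gives
$$\afd{Z_f}=\frac1d\sum_{r\in\Z}\hat V(r/d)\,e^{-ir\theta}M_d^r.$$
The term $r=0$ equals $(1-1/d)\hat V(0)$, and $\hat V(0)=\frac{1}{2\pi}\int_\R V(t)\,dt$.

Choose $\varepsilon>0$ so that $\hat V(s)=0$ for $|s|>2-2/p-2\varepsilon$. A choice for the least odd prime allowed by the support of $\hat V$ works for all larger primes, so we may take $\varepsilon$ to depend only on $V$. Since $q\ge p\ge 3$, Theorem \ref{thm1} gives $|M_d^r|\le 3^{-r/6}$ for $1\le r<d$, and $|M_d^r|\le 4d\cdot 3^{-\varepsilon d}$ for $d\le r\le(2-2/p-2\varepsilon)d$. The sum of these bounds is $O_V(1)$, so the terms with $r\neq 0$ contribute $O_V(1/d)$.\qed

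\end{document}
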